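\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\large\bf A short proof that the Weyl matrix determines\\
a non-self-adjoint quadratic pencil on the half-line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko and Freiling showed that a quadratic pencil of
non-self-adjoint matrix Sturm--Liouville operators on the half-line is determined
by its Weyl matrix. We derive this theorem from an energy inequality, Cramer's
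rule and Liouville's theorem. No high-energy asymptotics and no adjoint pencil are
used, and the coefficients need not be differentiable. The same estimate leads to a
reconstruction procedure.

\vspace{1cm}

{\large \bf 1. Introduction}

\bigskip

Let $L$ be the pencil formed by the equation
\begin{equation} \label{eqv}
  Y'' + V(x,\rho) Y = 0, \quad x > 0, \qquad
  V(x,\rho) := \rho^2 I + 2 i \rho Q_1(x) + Q_0(x),
\end{equation}
and the boundary form
$$
  U_\rho(Y) := Y'(0) + H(\rho) Y(0), \qquad H(\rho) := i \rho h_1 + h_0 .
$$
The coefficients $Q_s(x)$, $h_s$ are complex $m \times m$ matrices, $I$ is the
identity matrix, and $\rho \in \mathbb{C}$. Solutions are locally absolutely
continuous together with their first derivatives. Our standing assumptions are
\begin{equation} \label{class}
  Q_0, Q_1 \in L_1(0,\iy), \qquad Q_1 \text{ is bounded}, \qquad
  \det (I \pm h_1) \ne 0.
\end{equation}
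They cover the class considered by Bondarenko and Freiling \cite{BF}, who
require in addition that $Q_1$ be absolutely continuous with
$Q_1' \in L_1(0,\iy)$.

Scalar equations of this type were studied by Jaulent and Jean \cite{JJ72} in
scattering theory, and Yurko \cite{Yur00} recovered a scalar pencil on the
half-line from its Weyl function. Matrix pencils were treated in \cite{BF}
(half-line) and \cite{Bond13} (finite interval), and the case $Q_1 = 0$ in
\cite{FY07, XP24}. The works \cite{Yur00, BF, Bond13, FY07, XP24} rely on the
method of spectral mappings \cite{Yur02}.

Write $\tau := |\im \rho|$. For non-real $\rho$, call a solution of \eqref{eqv}
{\it decaying} if it is $O(e^{-\tau x})$ as $x \to \iy$. The {\it Weyl solution}
$\Phi(x,\rho)$ is the decaying matrix solution with $U_\rho(\Phi) = I$, and
$M(\rho) := \Phi(0,\rho)$ is the {\it Weyl matrix}. Lemma~\ref{lem:weyl} below
shows that both are well defined for large $\tau$. We are concerned with the
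following problem.

\medskip

{\bf Inverse Problem 1.} {\it Recover $Q_0$, $Q_1$, $h_0$, $h_1$ from $M(\rho)$.}

\medskip

The uniqueness theorem for this problem is \cite[Theorem~2]{BF}. Its proof there
starts from a system of Jost- and Birkhoff-type solutions with two-term
asymptotics. These give the asymptotics of $M$, and hence $h_0$ and $h_1$. An
adjoint pencil is then introduced to invert a fundamental matrix, and the leading
terms of a matrix $\cP$ linking two pencils are computed. The leading terms depend
on $Q_1$ through non-commuting factors, which is the main source of difficulty.

Our point is that these terms need not be found. Upper bounds for solutions follow
from differentiating two quadratic forms. A suitably scaled fundamental matrix is
then bounded and has determinant one, so its inverse is bounded too. This forces
one block of $\cP$ to vanish, and the differential equation for $\cP$ identifies
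all four coefficients at once. No result of \cite{BF} is used.

Several ingredients are borrowed. The matrix $\cP$ comes from
\cite{Yur02, BF}. The Liouville argument goes back to Borg \cite{Borg}, and the
idea that a single vanishing entire function suffices appears in Bennewitz's short
proof \cite{Ben01} for scalar Schr\"odinger operators. The quasi-derivative is that
of Savchuk and Shkalikov \cite{SS99}. Monotone indefinite forms are a standard tool
for exponential dichotomies \cite{Cop78} and for non-self-adjoint Dirac systems
\cite{FKRS}. Inverting a fundamental matrix through its constant determinant is
familiar from scattering theory \cite{BC84}.

Section~2 contains the estimates, and Section~3 completes the proof of the
uniqueness theorem. Sections~4 and~5, which that proof does not need, deal with
reconstruction. There we obtain a linear equation in the spirit of Gelfand and
Levitan \cite{GL51} that is uniquely solvable for every $x > 0$.

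\bigskip

{\large \bf 2. Preliminaries}

\bigskip

We use the Euclidean norm $|\cdot|$, the scalar product $(\cdot,\cdot)$ and the
operator norm $\|\cdot\|$. The constants $C$ and $C_x$ may depend on the pencil,
and $C_x$ also on $x$, but neither depends on $\rho$ or on the solution. Double
signs are chosen so that $\im \rho = \pm \tau$.

\begin{lem} \label{lem:est}
Every vector solution $Y$ of \eqref{eqv} with $|\rho| \ge 1$ satisfies
\begin{equation} \label{grow}
  |\rho Y(x)| + |Y'(x)| \le C_x e^{\tau x} \bigl( |\rho Y(0)| + |Y'(0)| \bigr).
\end{equation}
There is $\tau_0 \ge 1$ such that, for $\tau \ge \tau_0$, every decaying vector
solution satisfies
\begin{equation} \label{decay}
  |\rho Y(x)| + |Y'(x)| \le C_x e^{-\tau x} |U_\rho(Y)|.
\end{equation}
\end{lem}

\begin{proof}
1. Put $\sigma(x) := \int_0^x Q_0(t)\,dt$, $Z_1 := Y$ and
$Z_2 := (Y' + \sigma Y)/(i\rho)$. By \eqref{eqv}, the column $Z$ with components
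$Z_1$, $Z_2$ solves
$$
  Z' = (i \rho J + B) Z, \qquad
  J := \begin{bmatrix} 0 & I \\ I & 0 \end{bmatrix}, \quad
  B := \begin{bmatrix} -\sigma & 0 \\ -2 Q_1 - \sigma^2/(i\rho) & \sigma \end{bmatrix}.
$$
The matrices $\sigma$ and $Q_1$ are bounded. Hence, uniformly in $x \ge 0$ and
$|\rho| \ge 1$, we have $\|B\| \le b$ for some constant $b > 0$, and $|Z|$ is
comparable to $|Y| + |Y'/\rho|$. Consider the real functions
$$
  g := |Z|^2, \qquad f := \pm (JZ, Z).
$$
They satisfy $|f| \le g$ and $g - f = |Z_2 \mp Z_1|^2$. Since
$\re (i\rho) = \mp\tau$ and $J^2$ is the identity,
$$
  g' = -2 \tau f + 2 \re (BZ, Z), \qquad f' = -2 \tau g \pm 2 \re (JBZ, Z).
$$
Therefore
\begin{equation} \label{energy}
  |g'| \le 2 (\tau + b) g, \qquad f' \le -2 (\tau - b) g.
\end{equation}
The first inequality gives $g(x) \le e^{2(\tau+b)x} g(0)$, and \eqref{grow}
follows.

2. Let $Y$ be decaying and $\tau \ge \max(1, 2b)$. Then $Y'' = -VY$ is integrable,
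so $Y'$ has a limit at infinity, and this limit is zero because $Y \to 0$. Thus
$f, g \to 0$. By \eqref{energy}, the function $(\tau + b) f - (\tau - b) g$ is
nonincreasing. As it tends to zero, it is nonnegative, whence
\begin{equation} \label{cone}
  g \le 3 f, \qquad |Z_2 \mp Z_1|^2 = g - f \le \frac{2b}{\tau}\, g.
\end{equation}
From \eqref{energy} and $f \le g$ we also have $f' \le -2(\tau - b) f$, so
\begin{equation} \label{gdecay}
  g(x) \le 3 f(x) \le 3 e^{-2(\tau - b)x} g(0).
\end{equation}
At $x = 0$ we have $\sigma = 0$, and the definition of $U_\rho$ reads
$$
  (h_1 \pm I) Z_1 = \frac{U_\rho(Y)}{i\rho} - (Z_2 \mp Z_1) - \frac{h_0 Z_1}{i\rho}.
$$
Since $h_1 \pm I$ is invertible and $|\rho| \ge \tau \ge 1$, this and \eqref{cone}
give
$$
  |Z(0)| \le 2|Z_1(0)| + |Z_2(0) \mp Z_1(0)|
  \le C |U_\rho(Y)/\rho| + C \tau^{-1/2} |Z(0)|.
$$
Choose $\tau_0 \ge \max(1, 2b)$ with $C \tau_0^{-1/2} \le 1/2$. For
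$\tau \ge \tau_0$ we get $|Z(0)| \le 2C |U_\rho(Y)/\rho|$, and \eqref{gdecay}
yields \eqref{decay}.
\end{proof}

The next lemma confirms that the data of Inverse Problem~1 exist.

\begin{lem} \label{lem:weyl}
For $\tau \ge \tau_0$ the Weyl solution exists and is unique, and $M(\rho)$ is
analytic.
\end{lem}

\begin{proof}
For fixed non-real $\rho$, the matrix $W := 2i\rho Q_1 + Q_0$ is an integrable
potential, so the classical Jost solution is available. It is
$E = e^{\pm i \rho x} X$, where
$$
  X(x) = I + \int_x^\iy \frac{1 - e^{\pm 2 i \rho (t - x)}}{\pm 2 i \rho}\,
  W(t) X(t)\,dt .
$$
The $n$th term of the iteration series is bounded by
$\bigl(|\rho|^{-1} \int_x^\iy \|W\|\,dt\bigr)^n / n!$. Hence $X$ and $X'$ are
analytic in $\rho$, and $X \to I$ as $x \to \iy$. The columns of $E$ are thus
linearly independent decaying solutions. By \eqref{decay}, the map $U_\rho$ is
injective on decaying solutions when $\tau \ge \tau_0$. So $U_\rho(E)$ is
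invertible, and $\Phi = E\,(U_\rho(E))^{-1}$ is the only Weyl solution.
\end{proof}

Define matrix solutions $\vv(x,\rho)$ and $S(x,\rho)$ of \eqref{eqv} by the Cauchy
problem
\begin{equation} \label{defF}
  F := \begin{bmatrix} \vv & S \\ \vv' & S' \end{bmatrix}, \qquad
  F' = AF, \quad A := \begin{bmatrix} 0 & I \\ -V & 0 \end{bmatrix}, \qquad
  F(0,\rho) = \begin{bmatrix} I & 0 \\ -H & I \end{bmatrix}.
\end{equation}
Since $A$ has zero trace, $\det F \equiv 1$. Thus both $F$ and $F^{-1}$ are entire
in $\rho$. Comparing the values of $Y(0)$ and $U_\rho(Y)$ on the two sides, we see
that $\Phi = S + \vv M$.

Put $M_0(\rho) := M(\rho)$ for $\tau \ge \tau_0$ and $M_0(\rho) := 0$ for
$\tau < \tau_0$, and let
$$
  D := \begin{bmatrix} I & 0 \\ 0 & \rho I \end{bmatrix}, \qquad
  R := \begin{bmatrix} e^{-\tau x} I & \rho e^{\tau x} M_0 \\
                       0 & \rho e^{\tau x} I \end{bmatrix}, \qquad
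  N := D^{-1} F R.
$$

\begin{lem} \label{lem:N}
For each $x \ge 0$, the matrices $N$ and $N^{-1}$ are bounded on $|\rho| \ge 1$.
\end{lem}

\begin{proof}
With $\Phi_0 := S + \vv M_0$, we have
$$
  N = \begin{bmatrix} e^{-\tau x} \vv & \rho e^{\tau x} \Phi_0 \\
      \rho^{-1} e^{-\tau x} \vv' & e^{\tau x} \Phi_0' \end{bmatrix}.
$$
The first block column is bounded by \eqref{grow}. If $\tau \ge \tau_0$, then
$\Phi_0 = \Phi$, and the second is bounded by \eqref{decay}. If $\tau < \tau_0$,
then $\Phi_0 = S$, and it is bounded by \eqref{grow} because
$e^{2\tau x} \le e^{2\tau_0 x}$. Finally, $\det R = \rho^m = \det D$, so
$\det N = 1$. By Cramer's rule, the entries of $N^{-1}$ are polynomials in the
entries of $N$.
\end{proof}

\bigskip

{\large \bf 3. Uniqueness theorem}

\bigskip

Let $\tilde L$ be a second pencil satisfying \eqref{class}. Its objects are marked
with a tilde.

\begin{thm} \label{thm:uniq}
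Suppose that $M(\rho) = \tilde M(\rho)$ whenever $|\im \rho|$ is sufficiently
large. Then $L = \tilde L$, that is, $h_s = \tilde h_s$ and $Q_s = \tilde Q_s$
almost everywhere, $s = 0, 1$.
\end{thm}

\begin{proof}
Take a common $\tau_0$ for the two pencils, so large that $M_0 = \tilde M_0$. Then
$R = \tilde R$. The block matrix
$\cP = [\cP_{jk}]_{j,k=1,2} := F \tilde F^{-1}$ is entire in $\rho$, and
$$
  D^{-1} \cP D = N \tilde N^{-1}.
$$
The upper right block on the left is $\rho\,\cP_{12}$. By Lemma~\ref{lem:N}, it is
bounded on $|\rho| \ge 1$ for each $x$. Liouville's theorem gives
$\cP_{12} \equiv 0$.

By \eqref{defF}, $\cP' = A \cP - \cP \tilde A$. With $\cP_{12} = 0$ this becomes
$$
  \begin{bmatrix} \cP_{11}' & 0 \\ \cP_{21}' & \cP_{22}' \end{bmatrix} =
  \begin{bmatrix} \cP_{21} & \cP_{22} - \cP_{11} \\
                  \cP_{22} \tilde V - V \cP_{11} & -\cP_{21} \end{bmatrix},
  \qquad
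  \cP(0,\rho) = \begin{bmatrix} I & 0 \\ \tilde H - H & I \end{bmatrix}.
$$
The upper right entry gives $\cP_{11} = \cP_{22}$. The diagonal entries then give
$\cP_{21} = -\cP_{21}$, so $\cP_{21} = 0$ and $\cP_{11} = \cP_{22} = I$. Now the
lower left entries give $V = \tilde V$ almost everywhere and $H = \tilde H$. It
remains to take $\rho = 0$ and $\rho = 1$.
\end{proof}

{\it Remark.} The proof also gives a local theorem of Simon's type \cite{Sim99}:
if $a > 0$ and $M(\rho) - \tilde M(\rho) = O(e^{-2a|\rho|})$ as
$\rho \to \pm i\iy$, then $h_s = \tilde h_s$, and $Q_s = \tilde Q_s$ almost
everywhere on $(0,a)$. Indeed, for any two pencils
$D^{-1} \cP D = N R^{-1} \tilde R \tilde N^{-1}$, whence
$$
  \|\cP_{12}\| \le C_x \bigl( |\rho|^{-1} + e^{2\tau x} \|M_0 - \tilde M_0\| \bigr),
  \qquad |\rho| \ge 1.
$$
For $x < a$, the function $\cP_{12}$ is therefore of exponential type and tends to
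zero along both coordinate axes. It vanishes by the Phragm\'en--Lindel\"of and
Liouville theorems, and the rest of the proof applies on $[0,a)$.

\bigskip

{\large \bf 4. Main equation of Inverse Problem 1}

\bigskip

Let $\ga$ be the boundary of the strip $\tau < \tau_0$, oriented so that the strip
lies on its left. Fix $\mu$ with $\im \mu > \tau_0$ and put
$\Psi(x) := \Phi(x,\mu)$. This matrix is invertible for all $x \ge 0$. Indeed,
suppose that a solution $Y = \Psi c$ vanishes at some point. Then $f = 0$ there,
and $g = 0$ by \eqref{cone}. Hence $Y \equiv 0$ and $c = U_\mu(Y) = 0$.

For $x > 0$, let $\cH_x$ be the Hilbert space of matrix functions
$$
  z(\rho) = c + \rho \int_{-x}^{x} k(s) e^{i \rho s}\,ds, \qquad
  (c, k) \in \mathbb{C}^{m \times m} \oplus L_2((-x,x); \mathbb{C}^{m \times m}),
$$
with the norm of the pair $(c,k)$. By \eqref{grow} and the Paley--Wiener theorem,
applied to $(\vv(x,\rho) - \vv(x,0))/\rho$, we have $\vv(x,\cdot) \in \cH_x$. By
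\eqref{decay}, $M(\theta) = O(\theta^{-1})$ on $\ga$, so $z \mapsto zM$ is a
bounded map from $\cH_x$ to $L_2(\ga)$. We may therefore define
$$
  (K_t z)(\rho) := \frac{1}{2\pi i} \int_\ga z(\theta) M(\theta)\,
  \frac{e^{i(\theta - \rho)t}}{\rho - \theta}\,d\theta,
  \qquad \rho \notin \ga, \quad |t| \le x.
$$
Our {\it main equation}, with unknown $z \in \cH_x$, is
\begin{equation} \label{main}
  (K_t z)(\mu) = I, \qquad |t| \le x.
\end{equation}
It is linear, and its kernel is built from $M$ alone.

\begin{thm} \label{thm:main}
For every $x > 0$, equation \eqref{main} has exactly one solution in $\cH_x$,
namely $z(x,\rho) = \Psi^{-1}(x) \vv(x,\rho)$.
\end{thm}

\begin{proof}
1. Write $\vv M = \Phi - S$ and let $|t| \le x$. By Lemma~\ref{lem:est}, the
analytic function $S(x,\theta) e^{i\theta t}$ is $O(\theta^{-1})$ in the strip, and
$\Phi(x,\theta) e^{i\theta t}$ is $O(\theta^{-1})$ outside it. By Cauchy's theorem
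the first contributes nothing to the integral, and the second contributes its
residue at $\theta = \mu$. Thus
\begin{equation} \label{Kphi}
  (K_t \vv(x,\cdot))(\mu) = \Psi(x),
\end{equation}
and $\Psi^{-1} \vv$ solves \eqref{main}.

2. Suppose that $(K_t z)(\mu) = 0$ for $|t| \le x$. We have
$$
  e^{i\rho t}\,\frac{\partial}{\partial t} (K_t z)(\rho)
  = -\frac{1}{2\pi} \int_\ga z(\theta) M(\theta) e^{i\theta t}\,d\theta ,
$$
where the integral over each line of $\ga$ is a Fourier transform in the $L_2$
sense. The right-hand side does not depend on $\rho$, so it vanishes on $(-x,x)$.
Hence $w(\rho) := (K_t z)(\rho)$ does not depend on $t$. Taking $t = \mp x$ in the
definition of $w$, and applying the Cauchy--Schwarz inequality to $w$ and to $z$,
we get
\begin{equation} \label{estwz}
  e^{\tau x} \|w(\rho)\| \le C_1 |\tau - \tau_0|^{-1/2}, \qquad
  e^{-\tau x} \|z(\rho)\| \le C_1 (1 + |\rho| \tau^{-1/2}),
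\end{equation}
with $C_1$ independent of $\rho$. Taking $t = 0$, we see from the
Sokhotski--Plemelj formula that the outer boundary value of $w$ on $\ga$ exceeds
the inner one by $zM$. So $v := w - z M_0$ extends to an entire function, and so
does the $m \times 2m$ matrix
$$
  G := [z,\ v]\, F^{-1} D = [z,\ v]\, R N^{-1}
     = [e^{-\tau x} z,\ \rho e^{\tau x} w]\, N^{-1}.
$$
By Lemma~\ref{lem:N} and \eqref{estwz}, the mean of $\|G\|$ over the circle
$|\rho| = n$ is $O(n^{1/2})$. Here we use that
$\int_0^{2\pi} \bigl| |\sin\alpha| - \delta \bigr|^{-1/2} d\alpha$ is bounded for
$0 \le \delta \le 1/2$. Cauchy's formula for the Taylor coefficients shows that $G$
is constant. At $\rho = 0$ the second block column of $D$ vanishes, so
$G = [c_1,\ 0]$. Then $[z,\ v] = G D^{-1} F = c_1 [\vv,\ S]$. Now \eqref{Kphi}
gives $c_1 \Psi(x) = 0$, and therefore $z = 0$.
\end{proof}

The left-hand side of \eqref{main} defines a bounded injective operator
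$\cK \colon \cH_x \to L_2((-x,x); \mathbb{C}^{m \times m})$. By the spectral
theorem for $\cK^* \cK$, the solution is given by Tikhonov's formula
\begin{equation} \label{tikh}
  z(x,\cdot) = \lim_{\varepsilon \to +0} (\cK^* \cK + \varepsilon)^{-1} \cK^* I
  \quad \text{in } \cH_x .
\end{equation}

\bigskip

{\large \bf 5. Constructive solution for Inverse Problem 1}

\bigskip

It remains to find the factor $\Psi$. Put $u(x) := z(x,\mu)$. The matrices $\Psi$
and $\vv(\cdot,\mu) = \Psi u$ solve the same equation \eqref{eqv}, so
$2 \Psi' u' + \Psi u'' = 0$. Moreover, $u'$ is invertible, since
$$
  \begin{bmatrix} \Psi & 0 \\ \Psi' & \Psi \end{bmatrix}
  \begin{bmatrix} I & u \\ 0 & u' \end{bmatrix}
  = F(x,\mu) \begin{bmatrix} M(\mu) & I \\ I & 0 \end{bmatrix}.
$$
Thus $\Psi$ solves the linear Cauchy problem
\begin{equation} \label{cauchyPsi}
  \Psi' = -\tfrac12\, \Psi\, u'' (u')^{-1}, \qquad \Psi(0) = M(\mu),
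\end{equation}
whose coefficient is continuous on $[0,\iy)$. Equation \eqref{eqv} and the
condition $U_\mu(\Psi) = I$ then give
\begin{equation} \label{VH}
  V(x,\mu) = -\Psi''(x) \Psi^{-1}(x), \qquad
  H(\mu) = (I - \Psi'(0)) (M(\mu))^{-1}.
\end{equation}
This justifies the following procedure.

\medskip

{\bf Algorithm 1.} The input is $M(\rho)$.
\begin{enumerate}
\item Take a sufficiently large $\tau_0$ and two distinct values of $\mu$ with
$\im \mu > \tau_0$.
\item For each $\mu$ and all $x > 0$, solve \eqref{main} by \eqref{tikh}, and put
$u(x) = z(x,\mu)$.
\item For each $\mu$, find $\Psi$ from \eqref{cauchyPsi}, and then $V(x,\mu)$ and
$H(\mu)$ from \eqref{VH}.
\item Read off $Q_0$, $Q_1$, $h_0$, $h_1$ from the two values of the affine
functions $V(x,\mu) - \mu^2 I$ and $H(\mu)$ of $\mu$.
\end{enumerate}

{\it Remark.} The proof of Lemma~\ref{lem:est} gives an admissible $\tau_0$ in
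terms of bounds for the coefficients and for $(I \pm h_1)^{-1}$. If no such bounds
are known, one can try $\tau_0 = 1, 2, \dots$ until the output is a pencil
satisfying \eqref{class} with Weyl matrix $M$. This happens after finitely many
trials, and by Theorem~\ref{thm:uniq} that pencil is $L$. Unlike the procedure of
\cite{BF}, Algorithm~1 needs no model pencil and no partition of the half-line. On
the other hand, \eqref{main} is an equation of the first kind, and we make no claim
about numerical stability.

\end{document}
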